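\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \R{{\mathbb R}}
\def \imto{\hookrightarrow}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{CMC biconservative surfaces and parallel vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Montaldo, Oniciuc and Ratto that a CMC biconservative surface in a non-flat $4$-dimensional space form has parallel mean curvature vector field. We show that, wherever $\nabla^\perp H\neq0$, its kernel is spanned by a vector field which is parallel in the ambient space. This yields both the theorem and the classification in $\R^4$.
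\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M^2\imto N^n(c)$ be a surface in a space form of sectional curvature $c$, with shape operator $A$, normal connection $\nabla^\perp$ and mean curvature vector field $H$. The surface is \emph{biconservative} when
\begin{equation}\label{eq:bicons}
2\trace A_{\nabla^\perp_{(\cdot)}H}(\cdot)+\grad|H|^2=0\,.
\end{equation}
It is called CMC if $|H|$ is constant, and PMC if $\nabla^\perp H=0$. A PMC surface is evidently both CMC and biconservative. Montaldo, Oniciuc and Ratto \cite[Theorem~5.1]{MOR} discovered the following converse in codimension two.\\

{\bf Theorem~\ref{teo:main}}. {\it If $c\neq0$, every CMC biconservative surface $M^2\imto N^4(c)$ is PMC.}\\

They also showed that the exceptions which occur for $c=0$ are, locally, cylinders over space curves of constant curvature (see \cite{FO} for a survey of related results).

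The proof in \cite{MOR} works with an eigenframe of $A_H$, and so it must first deal with the pseudo-umbilical points. For this it uses a theorem of B.-Y.~Chen on pseudo-umbilical surfaces and the holomorphicity of a generalized Hopf function. It then solves four scalar Codazzi equations for the connection forms, in two cases, and concludes by the Gauss equation. Bibi, Chen, Fetcu and Oniciuc \cite{BCFO}, who extended the result to complex space forms, also treat the pseudo-umbilical case separately and use an eigenframe in the remaining one.\\

The purpose of this note is to give a direct proof, which starts from $\nabla^\perp H$ instead of $A_H$. Where $\nabla^\perp H\neq0$, its kernel is a line field, and we show that a unit vector field $V$ spanning it is \emph{parallel in the ambient space}. This is impossible if $c\neq0$, while in $\R^4$ it says that the surface is a cylinder. The only tools are the Codazzi equation and the fact that a trace-free symmetric form on a plane is either zero or has trivial kernel. No case distinction arises, and the Hopf function, Chen's theorem, the connection forms and the Gauss and Ricci equations are not needed.

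The first step of our proof, the vanishing of the shape operator in the normal direction orthogonal to $H$, comes from \cite{MOR}. The second is an invariant version of two of the Codazzi equations of that paper, and an instance of the known principle that a non-parallel first normal bundle forces relative nullity (see \cite{DT}). The constancy of $V$ in $\R^4$ also appears in \cite{MOR}, as a by-product of the proof of the theorem. Here we obtain it directly, for every $c$, and deduce the theorem from it.

The proof is in Section~\ref{sec:main} and uses only the standard formulas of Section~\ref{sec:prelim}. Section~\ref{sec:hopf}, which may be skipped, gives a brief derivation of the result of \cite{MOR} on the Hopf function.

\section{The stress-bienergy tensor and the Codazzi equation}\label{sec:prelim}

Surfaces are smooth, connected and isometrically immersed. For $M^2\imto N^n$, we denote by $g=\langle\,,\rangle$ the induced metric, by $\nabla$ and $\nabla^N$ the Levi-Civita connections, and by $B$ the second fundamental form, so that
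$$
\nabla^N_XY=\nabla_XY+B(X,Y)\,,\quad \langle A_\xi X,Y\rangle=\langle B(X,Y),\xi\rangle\,,\quad \trace B=2H\,.
$$
The \emph{stress-bienergy tensor} (see \cite{Jiang,LMO}) of the surface is
$$
S_2=-2|H|^2g+4\langle B(\cdot,\cdot),H\rangle\,,
$$
and the surface is, by definition, biconservative if $\Div S_2=0$.

The covariant derivative of $B$ is
$$
(\nabla_XB)(Y,Z)=\nabla^\perp_X\big(B(Y,Z)\big)-B(\nabla_XY,Z)-B(Y,\nabla_XZ)\,.
$$
It is symmetric in $Y$ and $Z$ and, since traces commute with covariant differentiation,
\begin{equation}\label{eq:trace}
\trace(\nabla_XB)=2\,\nabla^\perp_XH\,.
\end{equation}
When the ambient space is a space form, the Codazzi equation reads
\begin{equation}\label{eq:codazzi}
(\nabla_XB)(Y,Z)=(\nabla_YB)(X,Z)\,.
\end{equation}
In that case $\sum_i(\nabla_{E_i}B)(E_i,Y)=2\nabla^\perp_YH$ for any orthonormal frame $\{E_1,E_2\}$. Hence
$$
(\Div S_2)(Y)=-2\,Y|H|^2+8\langle\nabla^\perp_YH,H\rangle+4\sum_i\langle B(E_i,Y),\nabla^\perp_{E_i}H\rangle\,,
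$$
and $\Div S_2=0$ is precisely \eqref{eq:bicons}.

\begin{remark}\label{re:plane}
Let $P$ be a trace-free symmetric bilinear form on a Euclidean plane, with scalar or vector values. If $P(E_1,\cdot)=0$ for some unit vector $E_1$, then $P=0$. Indeed, for an orthonormal basis $\{E_1,E_2\}$, the only remaining entry is $P(E_2,E_2)=-P(E_1,E_1)=0$.
\end{remark}

\section{The generalized Hopf function}\label{sec:hopf}

In this section the ambient manifold is arbitrary. Let $z=x+\mathrm{i}y$ be an isothermal coordinate, with $g=\lambda^2(dx^2+dy^2)$, and put $Q=\langle B(\partial_z,\partial_z),H\rangle$. The next statement is \cite[Theorem~4.2]{MOR}. The identity behind it is known (see Nistor \cite[Section~4]{Nistor}); we only derive it without passing to real components.

\begin{proposition}\label{pro:hopf}
For an oriented biconservative surface in a Riemannian manifold, the following are equivalent:
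\begin{itemize}
\item[(a)] $|H|$ is constant;
\item[(b)] $Q$ is holomorphic;
\item[(c)] $S_2$ is a Codazzi tensor.
\end{itemize}
\end{proposition}

\begin{proof}
Recall that $g(\partial_z,\partial_z)=0$, that $\nabla_{\partial_{\bar z}}\partial_z=0$, and that $4P(\partial_{\bar z},\partial_z)=\lambda^2\trace P$ for every symmetric $(0,2)$-tensor $P$. As $\trace S_2=4|H|^2$, we get
$$
(\nabla_{\partial_{\bar z}}S_2)(\partial_z,\partial_z)=4\,\partial_{\bar z}Q\,,\qquad
(\nabla_{\partial_z}S_2)(\partial_{\bar z},\partial_z)=\lambda^2\,\partial_z|H|^2\,.
$$
The sum of these two quantities is $(\lambda^2/2)(\Div S_2)(\partial_z)=0$, so (a) and (b) are equivalent. The Codazzi condition for $S_2$ consists of their equality and of the conjugate equation. Therefore it holds exactly when both vanish.
\end{proof}

\section{CMC biconservative surfaces in $4$-dimensional space forms}\label{sec:main}

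We now come to the main result.

\begin{theorem}[\cite{MOR}]\label{teo:main}
If $c\neq0$, every CMC biconservative surface $M^2\imto N^4(c)$ is PMC.
\end{theorem}

\begin{proof}
Let $c$ be arbitrary and suppose that $\nabla^\perp H\neq0$ at a point $p$. We shall show that $c=0$. Since $|H|$ is constant, $H$ is nowhere zero and $\nabla^\perp H$ takes its values in the normal line orthogonal to $H$. Thus $\nabla^\perp H$ has rank one near $p$, and we can choose there a smooth orthonormal tangent frame $\{T,V\}$ with
$$
\nabla^\perp_VH=0\,,\qquad \xi:=\nabla^\perp_TH\neq0\,,\qquad \langle\xi,H\rangle=0\,.
$$

First, \eqref{eq:bicons} reduces to $A_\xi T=0$. As $\trace A_\xi=2\langle H,\xi\rangle=0$, Remark~\ref{re:plane} gives $A_\xi=0$. Hence $B=\beta\,H$ for a scalar symmetric form $\beta$.

Second, $\nabla_XB=(\nabla_X\beta)\,H+\beta\,\nabla^\perp_XH$. So the $\xi$-component of the Codazzi equation $(\nabla_TB)(V,Y)=(\nabla_VB)(T,Y)$ is $\beta(V,Y)=0$. In other words,
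\begin{equation}\label{eq:nullity}
B(V,\cdot)=0\,,\qquad\text{and so}\qquad B(T,T)=2H\neq0\,.
\end{equation}

Third, by \eqref{eq:codazzi} and \eqref{eq:nullity},
$$
(\nabla_VB)(X,Y)=(\nabla_XB)(V,Y)=-B(\nabla_XV,Y)\,.
$$
The left-hand side is symmetric and, by \eqref{eq:trace}, trace-free, while the right-hand side vanishes for $Y=V$. By Remark~\ref{re:plane}, both sides are zero. Since $\nabla_XV$ is a multiple of $T$ and $B(T,T)\neq0$, it follows that $\nabla_XV=0$.

We have proved that, for every tangent vector $X$,
\begin{equation}\label{eq:parallel}
\nabla^N_XV=\nabla_XV+B(X,V)=0\,.
\end{equation}
Consequently $0=R^N(T,V)V=c\,T$, that is, $c=0$.
\end{proof}

Equation \eqref{eq:parallel} also settles the Euclidean case, and we recover \cite[Proposition~5.2]{MOR}.

\begin{proposition}\label{pro:r4}
Let $M^2\imto\R^4$ be a CMC biconservative surface. Near any point where $\nabla^\perp H\neq0$, and up to a rigid motion, it is parametrized by
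\begin{equation}\label{eq:cylinder}
\varphi(u,v)=(\gamma(u),v)\,,
\end{equation}
where $\gamma$ is a unit speed curve in $\R^3$ with constant curvature $k\neq0$ and nowhere vanishing torsion $\tau$. Conversely, each such cylinder is CMC and biconservative, and has $H\neq0$ and $\nabla^\perp H\neq0$ everywhere.
\end{proposition}

\begin{proof}
By \eqref{eq:parallel}, $V$ is a constant vector, which we may take to be $(0,0,0,1)$. The frame $\{T,V\}$ is parallel on $M^2$, so there are local coordinates with $\partial_u=T$ and $\partial_v=V$. The immersion satisfies $\varphi_v=V$, $\langle\varphi_u,V\rangle=0$ and $|\varphi_u|=1$. After a translation it therefore has the form \eqref{eq:cylinder}, with $|\gamma'|=1$.

For any cylinder \eqref{eq:cylinder} over a unit speed curve, we have
$$
B(\partial_u,\partial_u)=\gamma''=2H\,,\qquad B(\partial_v,\cdot)=0\,.
$$
Thus $|H|$ is a non-zero constant exactly when $k$ is. In that case, if $\mathbf n$ and $\mathbf b$ are the principal normal and the binormal of $\gamma$, the Frenet equations give
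$$
H=\frac k2\,\mathbf n\,,\qquad \nabla^\perp_{\partial_u}H=\frac{k\tau}{2}\,\mathbf b\,,\qquad \nabla^\perp_{\partial_v}H=0\,.
$$
So $\nabla^\perp H\neq0$ precisely where $\tau\neq0$. Finally, $A_{\mathbf b}=0$, so \eqref{eq:bicons} holds. This proves both assertions.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:bicons} and \eqref{eq:parallel} involves the curvature of the ambient space only through \eqref{eq:codazzi}. Hence the same proof shows that a CMC biconservative surface in an arbitrary Riemannian $4$-manifold is PMC, provided that its tangent planes are invariant under $R^N$ and have non-zero ambient sectional curvature. An example is given by Lagrangian surfaces in non-flat complex space forms, for which the conclusion is contained in \cite[Section~4]{BCFO}.
\end{remark}

\end{document}
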